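\documentclass[a4paper,11pt]{article}

\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\dual}[1]{\overline{#1}}
\newcommand{\Sh}{\mathsf{Sh}}
\newcommand{\Dp}{\mathsf{Dp}}
\newcommand{\EV}{\mathsf{EV}}
\newcommand{\ad}{\mathsf{ad}}
\newcommand{\Su}{\mathsf{S}}
\newcommand{\wt}{\mathsf{w}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\cut}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\title{The Extent of Strong Normalization\\ for Expansion Trees with Cut}
\author{Claude}
\date{Autonomous unpublished manuscript}

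\begin{document}
\maketitle

\begin{abstract}
Expansion trees describe a classical proof by the instances of its quantifiers.
Aschieri, Hetzl and Weller extended them by cuts, proved that their
cut-reduction is weakly normalizing, and conjectured that it is strongly
normalizing.

We refute this conjecture and prove two strong normalization theorems in its
place. First, every reduction sequence terminates if a quantifier step is
taken only when the quantified cuts depending on it have smaller rank. This
contains the weak normalization theorem, and allowing any further pair of ranks
destroys termination. Second, unrestricted reduction terminates on every
composition of two cut-free proofs along a prenex formula with at most one
quantifier alternation. This fails for the prefix $\exists\forall\exists$,
where a single cut can have an infinite reduction sequence and normal forms
with arbitrarily large witnesses.
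\end{abstract}

\section{Introduction}

By Herbrand's theorem~\cite{Herbrand}, the first-order content of a classical
proof lies in the terms that it substitutes for quantified variables. Miller's
expansion trees~\cite{Miller} retain these terms and leave the rest to a
tautology check. Once cuts are added, cut-elimination becomes a computation on
witnesses alone, and one wants to know which of these computations terminate.

The known answers are weak normalization theorems. Heijltjes~\cite{Heijltjes}
found an infinite reduction of proof forests, caused by dependencies between
the two sides of a cut, called \emph{bridges}. He proved weak normalization for
a modified reduction that prunes them, and conjectured strong normalization.
McKinley~\cite{McKinley} proved weak normalization for Herbrand nets. Hetzl and
Weller~\cite{HW} treated non-prenex formulas, using a merge operation and
methods of the $\varepsilon$-calculus. Aschieri, Hetzl and Weller~\cite{AHW}
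then gave a system of three rules that needs neither merging nor pruning. Their
main theorem says that a cut-free proof is reached by always reducing cuts that
have maximal rank and are maximal, among those, in the dependency order. They
observed that the translation of Heijltjes' example terminates, and conjectured
that all reduction sequences do~\cite[Section~4.4]{AHW}. To our knowledge the
conjecture has remained open.

In this paper we settle it and determine how far the theorem of~\cite{AHW} can
be strengthened. We use their proofs and their reduction steps without change.
\medskip

\emph{Safe reduction.} Call a quantifier step safe if all quantified cuts that
depend on it have smaller rank than the cuts it reduces. The reduced cuts need
not have maximal rank. We show that safe steps, interleaved in any way with
propositional and atomic steps, are strongly normalizing and eliminate all cuts
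(Theorem~\ref{thm:safe}). This is optimal in the following sense. Let $R$ be
any set of pairs of ranks, and permit a cut of rank $s$ to depend on a reduced
cut of rank $r$ when $(r,s)\in R$. The resulting reduction is strongly
normalizing if and only if $r>s$ for all $(r,s)\in R$
(Theorem~\ref{thm:policies}). In particular, the conjecture is false.
\medskip

\emph{Compositions.} If the strategy is left free, the proof has to be
restricted. We prove that \emph{all} reduction sequences are finite when two
cut-free proofs are composed along a prenex formula with at most one quantifier
alternation (Theorem~\ref{thm:layered}). The quantifier blocks may have any
length and the end-sequent is arbitrary. This fails for one cut with prefix
$\exists\forall\exists$, and also for two cuts with prefix $\exists\forall$
(Theorem~\ref{thm:single}).
\medskip

\emph{Bridges and normal forms.} Our loop uses no bridge, and it survives the
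deletion of all cuts that contain one. It also affects the results of
cut-elimination: the normal forms of one fixed proof contain closed witnesses
of unbounded size (Theorem~\ref{thm:nf}). Hence a normal form containing all
the others, as envisaged in~\cite[Section~4.5]{AHW}, does not exist in general.
\medskip

The measure for safe reduction is a multiset version~\cite{DM} of the count of
classes of cuts in~\cite{AHW}, and is in the tradition of the first
$\varepsilon$-theorem~\cite{HB}. Two cuts that supply each other with witnesses
already appear in Heijltjes' example, and mutual duplication is a familiar
cause of non-termination in the sequent calculus~\cite{DJS,Urban}. What is new
in our loop is the way in which two families of cuts regenerate themselves.
Infinite behavior also occurs in the game model of Alcolei, Clairambault,
Hyland and Winskel~\cite{ACHW}, where a sequent proof may denote an infinite
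strategy. For cuts with at most one alternation, tree grammars bound the
witnesses produced by certain sequent calculus reductions~\cite{HS,AHL}. These
works concern other notions of reduction or composition, and we do not use
them. The only result of~\cite{AHW} that we use is that reduction preserves
correctness.

\subsection{Plan of the Paper}
Section~\ref{sec:trees} recalls expansion proofs and expresses their dependency
relation in terms of variables. Section~\ref{sec:cutelim} recalls the reduction
steps and treats safe reduction. Section~\ref{sec:infinite} constructs the
infinite reductions. Section~\ref{sec:layered} proves strong normalization for
compositions with one alternation.

\section{Expansion Trees}\label{sec:trees}

Formulas are first-order, in negation normal form, and have no vacuous
quantifiers. The de Morgan dual of $A$ is $\dual A$. Bound variables are kept
apart from free ones, and ``occurs'' means ``occurs free''. The first two
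definitions restate those of~\cite{AHW}.

\begin{definition}[Expansion Trees]
An expansion tree $E$, with its shallow formula $\Sh(E)$, its deep formula
$\Dp(E)$ and its branches, has one of the following forms.
\begin{enumerate}
\item A literal $L$. Then $\Sh(E)=\Dp(E)=L$, and $L$ is the only branch.
\item $E_1\circ E_2$ with $\circ\in\{\land,\lor\}$. Both $\Sh$ and $\Dp$
commute with $\circ$. The branches are the lists $\Sh(E),i,\pi$ with $\pi$ a
branch of $E_i$.
\item $\exists x\,A+^{t_1}E_1\cdots+^{t_n}E_n$ with $n\ge1$ and
$\Sh(E_i)=A[t_i/x]$. Then $\Sh(E)=\exists x\,A$ and
$\Dp(E)=\bigvee_i\Dp(E_i)$. The branches are the lists $\Sh(E),\pi$ with $\pi$
a branch of some $E_i$.
\item $\forall x\,A+^{\alpha}E_1$ with $\Sh(E_1)=A[\alpha/x]$. Then
$\Sh(E)=\forall x\,A$ and $\Dp(E)=\Dp(E_1)$. The branches are the lists
$\Sh(E),\pi$ with $\pi$ a branch of $E_1$.
\end{enumerate}
We call $+^{t_i}$ an \emph{$\exists$-expansion} with \emph{witness} $t_i$, and
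$+^\alpha$ a \emph{$\forall$-expansion} with \emph{eigenvariable} $\alpha$. An
expansion \emph{dominates} the expansions of the subtree attached to it. The
set of eigenvariables of $E$ is $\EV(E)$. The \emph{address} of an occurrence
of $+^\alpha$ is the initial segment of a branch that leads from the root to
it, ending with the formula $\forall x\,A$.
\end{definition}

We identify a quantifier-free formula with its unique expansion tree.

\begin{definition}[Expansion Proofs]\label{def:proof}
A \emph{cut} is a pair $C=\{E_1,E_2\}$ of trees with dual shallow formulas. Its
\emph{positive} tree is the one whose shallow formula is an atom, a disjunction
or an existential formula; that formula is the \emph{cut formula} $\Sh(C)$. The
other tree is \emph{negative}. We put $\Dp(C)=\Dp(E_1)\land\Dp(E_2)$.

Let $\calQ$ be a list, taken up to permutation, of cuts and trees. The latter
are its \emph{end trees}, and their shallow formulas form its
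\emph{end-sequent}. For occurrences $v,v'$ of expansions or cuts in $\calQ$,
put $v<^0v'$ in the following cases:
\begin{enumerate}
\item[(D1)] $v$ is a $\forall$-expansion whose eigenvariable occurs in the
witness of the $\exists$-expansion $v'$;
\item[(D2)] $v$ dominates $v'$;
\item[(D3)] $v$ is a cut and $v'$ is one of its expansions;
\item[(D4)] $v$ is a $\forall$-expansion whose eigenvariable occurs in the cut
formula of the cut $v'$.
\end{enumerate}
Let $<$ be the transitive closure of $<^0$. Then $\calQ$ is an \emph{expansion
proof} if:
\begin{enumerate}
\item (weak regularity) $\forall$-expansions with the same eigenvariable have
the same address, and lie either all in cuts or all in end trees;
\item (acyclicity) $<$ is acyclic;
\item (validity) the disjunction of the deep formulas of the members of $\calQ$
is a tautology;
\item (eigenvariable condition) no eigenvariable occurs in the end-sequent.
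\end{enumerate}
\end{definition}

By weak regularity each eigenvariable $\beta$ has a well-defined address
$\ad(\beta)$. We call $\beta$ a \emph{cut variable} if its expansions lie in
cuts. A cut is \emph{quantified} if its cut formula contains a quantifier. An
\emph{expression} is a term, a formula, a segment of a branch or a tree. A
variable occurs in a tree if it occurs in the shallow formula of a subtree.

\begin{definition}[Dependence]
On eigenvariables, let $\prec$ be the transitive closure of the relation
``$\alpha$ occurs in $\ad(\beta)$'', and let $\preceq$ be the reflexive closure
of $\prec$. An expression $e$ \emph{depends on} $\alpha$ if
$\alpha\preceq\beta$ for some eigenvariable $\beta$ occurring in $e$. It
depends on a set of eigenvariables if it depends on one of them.
\end{definition}

\begin{lemma}\label{lem:dep}
Let $\calQ$ satisfy conditions 1 and 4 of Definition~\ref{def:proof}. Let $v'$
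be an occurrence of a $\forall$-expansion $+^\beta$ or of a cut $C$, and let
$e$ be $\ad(\beta)$ or $\Sh(C)$ respectively. Then $e$ depends on $\alpha$ if
and only if $v<v'$ for some $\forall$-expansion $v$ with eigenvariable
$\alpha$. Moreover, $<$ is acyclic if and only if $\prec$ is.
\end{lemma}
\begin{proof}
As no quantifier is vacuous, the variables of $\ad(\beta)$ are those of its
first formula and those of the expansions dominating $v'$. In an end tree the
first formula contains no eigenvariable. Therefore an eigenvariable $\alpha$
occurs in $e$ exactly when there is a $<^0$-path from a $\forall$-expansion
$+^\alpha$ to $v'$ whose steps after the first are all given by (D2) or (D3).
This holds for every occurrence $v'$, so such paths can be concatenated
backwards from $v'$. Conversely, (D1) and (D4) start at $\forall$-expansions,
so every path from a $\forall$-expansion to $v'$ is such a concatenation. This
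proves the first claim.

Steps (D2) and (D3) lead away from the roots. So every $<^0$-cycle passes
through a $\forall$-expansion $+^\alpha$, and yields $\alpha\prec\alpha$.
Conversely, if $\alpha\prec\alpha$, then each of the finitely many
$\forall$-expansions $+^\alpha$ has one of them as a $<$-predecessor, which
yields a cycle.
\end{proof}

\begin{definition}[Composition]
Let $E,\calE$ and $F,\calF$ be cut-free expansion proofs such that
$\Sh(F)=\dual{\Sh(E)}$ and no eigenvariable of either proof occurs in the
other. An expansion proof of the form $\{E,F\},\calE,\calF$ is called their
\emph{composition along} $\Sh(E)$.
\end{definition}

\begin{example}\label{ex:U}
Let $P$ be a ternary predicate, $f$ a unary function symbol and $c,d,0,1$
distinct constants. Put $z_0=0$ and $z_1=1$, and let
$z_2,\dots,z_7,\gamma,\delta,\nu$ be distinct variables. Define
\begin{align*}
E_c&=\forall x\exists y\,P(c,x,y)+^\gamma
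  \bigl(\exists y\,P(c,\gamma,y)+^{f(\delta)}P(c,\gamma,f(\delta))\bigr),\\
E_d&=\forall x\exists y\,P(d,x,y)+^\delta
  \bigl(\exists y\,P(d,\delta,y)+^{f(\gamma)}P(d,\delta,f(\gamma))\bigr),\\
E&=\exists u\forall x\exists y\,P(u,x,y)+^cE_c+^dE_d,\\[2pt]
H_i&=\forall y\,\dual P(\nu,z_i,y)+^{z_{i+2}}\dual P(\nu,z_i,z_{i+2})
  \qquad(0\le i\le5),\\
H&=\exists x\forall y\,\dual P(\nu,x,y)+^{z_0}H_0\cdots+^{z_5}H_5,\\
F&=\forall u\exists x\forall y\,\dual P(u,x,y)+^\nu H.
\end{align*}
For $T\in\{E,F\}$ let $\widehat T$ be the tree of the existential closure of
$\dual{\Dp(T)}$ in which each quantifier has one witness, namely the variable
that it replaces. Thus $\Dp(\widehat T)=\dual{\Dp(T)}$. The relation $\prec$ is
generated by $\nu\prec z_i$ for $2\le i\le7$ and $z_i\prec z_{i+2}$ for
$2\le i\le5$, so it is acyclic. Hence $E,\widehat E$ and $F,\widehat F$ are
cut-free expansion proofs, and
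\[
\calU=\{E,F\},\widehat E,\widehat F
\]
is their composition. We shall see that $\calU$ is not strongly normalizing.
\end{example}

\section{Cut-Elimination}\label{sec:cutelim}

\subsection{Cut-Reduction Steps}

A \emph{class} of an expansion proof is the nonempty list of all its cuts with
a given cut formula. The following are the steps of~\cite[Section~4.1]{AHW},
with the renamed variables described by means of Lemma~\ref{lem:dep}.

\begin{definition}[Cut-Reduction Steps]\label{def:steps}
The relation $\calQ\mapsto\calQ'$ is given by three rules.

\smallskip\noindent\textbf{Quantifier Step.}
Let $\calQ=\calK,\calP$, where $\calK$ is the class of $\exists x\,A$. Let
$+^{t_1}E_1,\dots,+^{t_l}E_l$ be all the outermost expansions, with their
subtrees, of the positive trees of $\calK$. Let
$\forall x\,\dual A+^{\alpha_j}F_j$, for $1\le j\le q$, be its negative trees,
and put $X=\{\alpha_1,\dots,\alpha_q\}$. The substitution $\theta_i$ maps every
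member of $X$ to $t_i$, and simultaneously renames those eigenvariables of
$\calP,F_1,\dots,F_q$ that depend on $X$. The new names are fresh and pairwise
distinct, also for different $i$. Then
\[
\calQ'=\bigl(\{E_i,F_j\theta_i\}\bigr)_{1\le i\le l,\;1\le j\le q},\
\calP,\ \calP\theta_1,\dots,\calP\theta_l .
\]

\noindent\textbf{Propositional Step.}
Every cut $\{E_1\lor E_2,F_1\land F_2\}$ of one class is replaced by the two
cuts $\{E_1,F_1\}$ and $\{E_2,F_2\}$.

\smallskip\noindent\textbf{Atomic Step.}
A cut on an atom is deleted.
\end{definition}

By weak regularity the four sets $X$, $\EV(\calP)$, $\EV(E_1,\dots,E_l)$ and
$\EV(F_1,\dots,F_q)$ are pairwise disjoint. In particular, the side condition
of~\cite{AHW} that no $\alpha_j$ is an eigenvariable of $\calP$ always holds.

\begin{lemma}[Soundness of Cut-Reduction, {\cite[Section~4.1]{AHW}}]
\label{lem:sound}
If $\calQ$ is an expansion proof and $\calQ\mapsto\calQ'$, then $\calQ'$ is an
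expansion proof with the same end-sequent, regarded as a set.
\end{lemma}

Whenever we discuss a quantifier step we use the notation of
Definition~\ref{def:steps}. Notions computed in $\calQ'$ carry a prime, and $e$
ranges over expressions in which the fresh variables do not occur.

\begin{lemma}\label{lem:address}
In a quantifier step the following hold.
\begin{enumerate}
\item[(a)] If $e$ does not depend on $X$, then $e\theta_i=e$.
\item[(b)] If $\beta\in\EV(\calP,E_1,\dots,E_l)$, then $\beta$ is an
eigenvariable of $\calQ'$, and $\ad'(\beta)$ is a final segment of
$\ad(\beta)$.
\item[(c)] If $\beta\in\EV(\calP,F_1,\dots,F_q)$, then $\beta\theta_i$ is an
eigenvariable of $\calQ'$, and $\ad'(\beta\theta_i)$ is a final segment of
$\ad(\beta)\theta_i$.
\end{enumerate}
All eigenvariables of $\calQ'$ arise as in (b) or (c). They are cut variables
exactly when $\beta$ is one, and for $\beta\in\EV(\calP)$ the final segment is
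the whole list.
\end{lemma}
\begin{proof}
Every variable moved by $\theta_i$ depends on $X$, which gives (a). Addresses
in $\calQ'$ are well defined by Lemma~\ref{lem:sound}. The other claims are
read off from the occurrences in $\calP$ and the $E_i$ for (b), and from those
in $\calP\theta_i$ and the $F_j\theta_i$ for (c).
\end{proof}

\subsection{Complexity Measures}

The \emph{rank} $\rk(A)$ of a formula is the number of its binary connectives
and quantifiers. The rank of a cut is that of its cut formula. By
Lemma~\ref{lem:address}(a), a copy of a cut of $\calP$ can leave its class only
if its cut formula depends on $X$. We classify steps by the ranks of these
cuts.

\begin{definition}[Policy, Safe Reduction]
A \emph{policy} is a set $R$ of pairs of positive integers. A quantifier step
\emph{obeys} $R$ if $(\rk(\exists x\,A),\rk(C))\in R$ for every quantified cut
$C$ of $\calP$ such that $\Sh(C)$ depends on $X$. The relation $\mapsto_R$
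consists of the quantifier steps that obey $R$ and of all propositional and
atomic steps. \emph{Safe reduction} is $\mapsto_R$ for
$R=\{(r,s)\mid r>s\}$.
\end{definition}

The policy of all pairs gives $\mapsto$ itself. The strategy of~\cite{AHW}
applies the quantifier step to a class of maximal rank, no member of which is
$<$-below a cut of that rank. By Lemma~\ref{lem:dep} and (D3), these steps are
safe.

We shall use the multiset order on finite multisets of natural numbers. A
multiset decreases when one or more of its elements are each replaced by
finitely many smaller ones, possibly none. This order is
well-founded~\cite{DM}. Note also that propositional and atomic steps decrease
the total number of nodes in cuts. Thus \emph{an infinite reduction sequence
contains infinitely many quantifier steps}.

\subsection{Strong Normalization of Safe Reduction}

\begin{lemma}\label{lem:progress}
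For every policy $R$, an expansion proof that contains a cut admits a
$\mapsto_R$-step.
\end{lemma}
\begin{proof}
We may assume that all cut formulas are existential, since otherwise a
propositional or atomic step applies. Choose a cut formula $\exists x\,A$ that
depends on as many eigenvariables as possible, and consider the step on its
class. Suppose that a cut formula $B$ depends on $\alpha_j\in X$. As
$\ad(\alpha_j)$ is the single formula $\forall x\,\dual A$, the formula $B$
depends on every eigenvariable on which $\exists x\,A$ depends. By acyclicity,
$\exists x\,A$ does not depend on $\alpha_j$. This contradicts the choice of
$\exists x\,A$. So there is no such $B$, and the step obeys every policy.
\end{proof}

\begin{theorem}[Strong Normalization of Safe Reduction]\label{thm:safe}
Every safe reduction sequence from an expansion proof is finite. If it cannot
be extended, it ends in a cut-free expansion proof of the same end-sequent.
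\end{theorem}
\begin{proof}
Consider the set of cut formulas of the quantified cuts, and the multiset of
the ranks of its members. Propositional and atomic steps do not increase this
multiset. Consider a safe quantifier step on $\exists x\,A$, of rank $r$. The
cuts $\{E_i,F_j\theta_i\}$ have rank $r-1$. If $C$ is a quantified cut of
$\calP$, then either $\Sh(C)$ does not depend on $X$ and
$\Sh(C\theta_i)=\Sh(C)$, or $\rk(C\theta_i)=\rk(C)<r$. So $\exists x\,A$ leaves
the set, and every formula that enters it has rank less than $r$. The multiset
therefore decreases, and only finitely many quantifier steps can occur. The
second claim follows from Lemmas~\ref{lem:sound} and~\ref{lem:progress}.
\end{proof}

\section{Infinite Reductions}\label{sec:infinite}

An unsafe step can create a new class whose rank is at least that of the class
it removes. To repeat this forever, the remaining cuts must keep acquiring
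witnesses that contain the new eigenvariables. A class cannot do this for its
own copies: the substitution that creates a copy also moves the substituted
cuts out of the class. We therefore use two families of cuts. Each records the
new eigenvariables of the other, and hands one of them back when it is reduced
in turn.

\subsection{Configurations}

Fix integers $1\le r\le s$. We use the language of Example~\ref{ex:U}. Let
$M(u,x,y)$ be a disjunction of $r$ copies of $P(u,x,y)$. For
$\kappa\in\{c,d\}$, terms $p,t$ and a variable $\alpha$, put
\[
\cut{\kappa,p,\alpha,t}=
\bigl\{\exists y\,M(\kappa,p,y)+^tM(\kappa,p,t),\ \
\forall y\,\dual M(\kappa,p,y)+^\alpha\dual M(\kappa,p,\alpha)\bigr\}.
\]
This cut has rank $r$. For such a cut $C$, with positive tree $T^+$ and
negative tree $T^-$, we define a cut $C^*$ of rank $s$. If $s=r$, then $C^*=C$.
Otherwise $C^*=\{T^+\lor Z,\ T^-\land\dual Z\}$, where $Z$ is a fixed closed
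quantifier-free formula of rank $s-r-1$. The case $r=s=1$, in which $M=P$ and
the stars can be ignored, suffices to refute the conjecture.

\begin{definition}[Family]
A \emph{family} is a tuple $\lambda=(\kappa;p_0,p_1,p_2;\xi_0,\xi_1,\xi_2)$,
where $\kappa\in\{c,d\}$, the $\xi_i$ are distinct variables, $p_0$ and $p_1$
are distinct closed terms, and $p_2=f^k(\xi_0)$ for some $k$ that is at least
the number of occurrences of $f$ in $p_1$. We write
\begin{gather*}
\lambda_0[t]=\cut{\kappa,p_0,\xi_0,t},\qquad
\lambda_1[t]=\cut{\kappa,p_1,\xi_1,t},\qquad
\lambda_2[t]=\cut{\kappa,p_2,\xi_2,t}^*,\\
W(\lambda)=\{f(0),f(\xi_0),f(\xi_1),f(\xi_2)\}.
\end{gather*}
\end{definition}

\begin{definition}[Configuration]
Let $\lambda$ be as above, and let $\mu$ be a family whose first component is
the other one of $c,d$. An expansion proof is a
\emph{$(\lambda,\mu)$-configuration} if:
\begin{enumerate}
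\item[(C1)] for $i=0,1,2$ it contains $\lambda_i[t]$ for all $t\in W(\mu)$, and
$\mu_i[t]$ for all $t\in W(\lambda)$;
\item[(C2)] it contains $\lambda_0[f^2(\xi_1)]$;
\item[(C3)] every quantified cut whose cut formula contains an eigenvariable
has rank $s$.
\end{enumerate}
\end{definition}

A configuration may contain further cuts besides the $25$ listed in (C1) and
(C2). The six variables of $\lambda$ and $\mu$ have different addresses, so
they are distinct.

\begin{lemma}[Regeneration]\label{lem:regen}
Every $(\lambda,\mu)$-configuration reduces, by one or two
$\mapsto_{\{(r,s)\}}$-steps, to a $(\mu,\lambda')$-configuration, where for
some fresh variables $\xi',\xi''$
\[
\lambda'=\bigl(\kappa;\ p_1,\ f^{k+1}(0),\ f^{k+2}(\xi_1);\
\xi_1,\ \xi',\ \xi''\bigr).
\]
If an end tree of the first configuration has a witness $f^n(\xi_0)$, then both
$f^{n+1}(0)$ and $f^{n+2}(\xi_1)$ are witnesses in end trees of the second.
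\end{lemma}
\begin{proof}
The tuple $\lambda'$ is a family: $p_1\ne f^{k+1}(0)$ because $p_1$ has at most
$k$ occurrences of $f$, and $k+2\ge k+1$. Let $\zeta_0,\zeta_1,\zeta_2$ be the
variables of $\mu$.

Apply the quantifier step to the class of $\exists y\,M(\kappa,p_0,y)$. By (C3)
it obeys $\{(r,s)\}$. The cuts $\lambda_1[t]$, $\lambda_2[t]$ and $\mu_i[t]$
have other cut formulas, so they belong to $\calP$. Thus $X$ contains $\xi_0$
and none of the other five variables. The addresses of $\xi_1,\zeta_0,\zeta_1$
are closed, and the only variable in $\ad(\zeta_2)$ is $\zeta_0$. Hence all
substitutions of the step fix $\xi_1,\zeta_0,\zeta_1,\zeta_2$. They rename
$\xi_2$, whose address contains $\xi_0$.

By (C1) and (C2), the witnesses of the class include $f(0)$, $f^2(\xi_1)$ and
$f(\zeta_1)$. The corresponding substitutions $\rho,\sigma,\tau$ satisfy
\[
\xi_0\rho=f(0),\quad \xi_2\rho=\xi',\qquad
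\xi_0\sigma=f^2(\xi_1),\quad \xi_2\sigma=\xi'',\qquad
\xi_0\tau=f(\zeta_1),
\]
where $\xi',\xi''$ are fresh and distinct. For $t\in W(\mu)$ and $i=0,1,2$, the
reduct therefore contains
\begin{align*}
\lambda_1[t]\rho&=\lambda'_0[t], &
\mu_i[f(0)]\rho&=\mu_i[f(0)],\\
\lambda_2[t]\rho&=\lambda'_1[t]^*, &
\mu_i[f(\xi_1)]\rho&=\mu_i[f(\xi_1)],\\
\lambda_2[t]\sigma&=\lambda'_2[t], &
\mu_i[f(\xi_2)]\rho&=\mu_i[f(\xi')],\\
\mu_0[f(\xi_0)]\tau&=\mu_0[f^2(\zeta_1)], &
\mu_i[f(\xi_2)]\sigma&=\mu_i[f(\xi'')].
\end{align*}
Apart from the star on $\lambda'_1[t]$, these are exactly the cuts required by
(C1) and (C2) for $(\mu,\lambda')$.

We check (C3). The cuts $\{E_i,F_j\theta_i\}$ are quantifier-free, so a
quantified cut of the reduct is $C$ or $C\theta_i$ with $C$ in $\calP$. If its
rank is not $s$, then $\Sh(C)$ contained no eigenvariable before the step. It
is then fixed by $\theta_i$, and it contains no eigenvariable after the step,
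as the new eigenvariables are fresh.

If $s=r$, we have reached the desired configuration. If $s>r$, apply the
propositional step to the class of
$(\exists y\,M(\kappa,f^{k+1}(0),y))\lor Z$. It produces $\lambda'_1[t]$ from
$\lambda'_1[t]^*$ and leaves the other displayed cuts alone. The cut formulas
that it creates are closed, so (C3) is preserved.

Finally, if the end tree $T$ has a witness $f^n(\xi_0)$, then $T\rho$ and
$T\sigma$ have the witnesses $f^{n+1}(0)$ and $f^{n+2}(\xi_1)$.
\end{proof}

\subsection{Failure of Strong Normalization}

\begin{theorem}[Classification of Policies]\label{thm:policies}
The relation $\mapsto_R$ is strongly normalizing on expansion proofs if and
only if $r>s$ for all $(r,s)\in R$. In particular, $\mapsto$ is not strongly
normalizing.
\end{theorem}
\begin{proof}
If $r>s$ for all $(r,s)\in R$, then every $\mapsto_R$-step is safe and
Theorem~\ref{thm:safe} applies. Suppose that $(r,s)\in R$ with $r\le s$. Take
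\[
\lambda=(c;0,1,\xi_0;\xi_0,\xi_1,\xi_2),\qquad
\mu=(d;0,1,\zeta_0;\zeta_0,\zeta_1,\zeta_2)
\]
with six distinct variables. Consider the $25$ cuts of (C1) and (C2), together
with the end trees $P(0,0,0)$ and $\dual P(0,0,0)$. This list is weakly regular
and valid, and its end-sequent is closed. The only instances of $\prec$ are
$\xi_0\prec\xi_2$ and $\zeta_0\prec\zeta_2$. By Lemma~\ref{lem:dep} it is an
expansion proof. Only the cuts $\lambda_2[t]$ and $\mu_2[t]$ have variables in
their cut formulas, so (C3) holds. Iterating Lemma~\ref{lem:regen} gives an
infinite $\mapsto_R$-sequence.
\end{proof}

\begin{remark}[On Bridges]\label{rem:bridges}
A cut has a bridge if an expansion of one of its trees is $<$-below an
expansion of the other. For $\cut{\kappa,p,\alpha,t}$, starred or not, this
requires that $t$ depend on $\alpha$. So none of the $25$ cuts of a
configuration has a bridge. Moreover, Lemma~\ref{lem:regen} finds the next $25$
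cuts in $\calP\rho$, $\calP\sigma$ and $\calP\tau$, without using the
unsubstituted copy $\calP$. In the sequence just constructed, deleting cuts
preserves correctness and (C3). The loop therefore persists if, after each
quantifier step, we delete the cuts of the unsubstituted copy, all cuts with a
bridge, and all repetitions of a cut.
\end{remark}

In the proof above the cuts are not needed for validity, and they were placed
by hand. The same loop arises from the composition of Example~\ref{ex:U}.

\begin{theorem}[Non-Termination of a Single Cut]\label{thm:single}
The composition $\calU$ of two cut-free proofs along
$\exists u\forall x\exists y\,P(u,x,y)$ has an infinite reduction sequence. So
does its immediate reduct, which has just two cuts, both on closed formulas
with prefix $\exists\forall$.
\end{theorem}
\begin{proof}
Let $r=s=1$. We reach a configuration in four quantifier steps.

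\textbf{Step 1.} Reduce the only cut, with substitutions $\theta_c$ and
$\theta_d$ for the witnesses $c$ and $d$. Both rename $z_2,\dots,z_7$. Put
$a_i=z_i\theta_c$ and $b_i=z_i\theta_d$, so that $a_0=b_0=0$ and $a_1=b_1=1$.
The cuts of the reduct are $\{E_c,H\theta_c\}$ and $\{E_d,H\theta_d\}$.

\textbf{Step 2.} Reduce $\{E_c,H\theta_c\}$. No address contains $\gamma$, so
the substitutions are $[a_i/\gamma]$ for $0\le i\le5$. We obtain the cuts
$\cut{c,a_i,a_{i+2},f(\delta)}$, the cut $\{E_d,H\theta_d\}$, and its copies
$\{E_d[a_i/\gamma],H\theta_d\}$.

\textbf{Step 3.} The last seven cuts form the class of
$\exists x\forall y\,\dual P(d,x,y)$. Reduce it. No address contains $\delta$,
so the substitutions are $[b_j/\delta]$ for $0\le j\le5$, with repetitions. Now
all cuts have rank $1$, and they include
\[
\cut{c,a_i,a_{i+2},f(b_j)}\quad\text{and}\quad
\cut{d,b_j,b_{j+2},f(a_i)}\qquad(0\le i,j\le5).
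\]
So (C1) holds for $\lambda=(c;0,1,a_2;a_2,a_3,a_4)$ and
$\mu=(d;0,1,b_2;b_2,b_3,b_4)$.

\textbf{Step 4.} Reduce the class of $\exists y\,P(d,b_3,y)$. It contains none
of the cuts of (C1), so these are retained. It contains
$\cut{d,b_3,b_5,f(a_3)}$, so one substitution maps $b_5$ to $f(a_3)$. This
substitution fixes $a_2$, whose address is closed. It therefore turns
$\cut{c,0,a_2,f(b_5)}$ into $\cut{c,0,a_2,f^2(a_3)}$, which gives (C2). All
quantified cuts still have rank $1$, which gives (C3).

Now iterate Lemma~\ref{lem:regen}.
\end{proof}

\subsection{Normal Forms}

\begin{theorem}[Unbounded Normal Forms]\label{thm:nf}
For every $n\ge0$, the proof $\calU$ reduces to a cut-free expansion proof in
which $f^{2n+1}(0)$ is a witness. Hence no expansion proof contains all the
closed witnesses of the normal forms of $\calU$.
\end{theorem}
\begin{proof}
No reduction step removes an end tree. So the configuration reached in the
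proof of Theorem~\ref{thm:single} contains $\widehat F\theta_c$. This tree has
the witness $a_2$, the first variable of the family with constant $c$.
Applications of Lemma~\ref{lem:regen} alternate between the two families,
beginning with this one. By induction, after $2n$ applications some end tree
has a witness $f^{2n}(\xi)$, where $\xi$ is the first variable of the current
family with constant $c$. The next application produces the witness
$f^{2n+1}(0)$ in an end tree. By Theorem~\ref{thm:safe} we can continue to a
cut-free proof, which still contains that tree.
\end{proof}

\section{Cuts with One Alternation}\label{sec:layered}

We now return to unrestricted reduction. Reducts of a composition along a
formula $\exists x\forall y\,B$ may admit unsafe steps, so
Theorem~\ref{thm:safe} does not apply. However, a witness for $y$ draws only on
cut variables that its cut formula already involves. Substituting it for an
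eigenvariable therefore shortens chains of dependencies. We turn this
observation into an invariant and a measure.

\subsection{Layered Proofs}

Dependencies between cuts may pass through eigenvariables of end trees. The
following notion skips over these.

\begin{definition}[Support]
For a variable $z$ put $\Su(z)=\{z\}$ if $z$ is a cut variable,
$\Su(z)=\Su(\ad(z))$ if $z$ is an eigenvariable of an end tree, and
$\Su(z)=\emptyset$ otherwise. For an expression $e$, let $\Su(e)$ be the union
of the sets $\Su(z)$ for $z$ occurring in $e$.
\end{definition}

The recursion is well-founded because $\prec$ is acyclic. For a cut variable
$\alpha$ we have:
\begin{equation}\label{eq:dep}
\begin{gathered}
\text{if $e$ depends on $\alpha$, then $\alpha\in\Su(e)$,}\\
\text{or $\ad(\beta)$ depends on $\alpha$ for some $\beta\in\Su(e)$.}
\end{gathered}
\end{equation}
Indeed, take a chain of eigenvariables from $\alpha$ to a variable of $e$, each
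occurring in the address of the next. Its last cut variable lies in $\Su(e)$.

\begin{lemma}\label{lem:support}
In a quantifier step put $G=X\cup\EV(F_1,\dots,F_q)$. Then
\[
\Su'(e)=\Su(e)\setminus G,\qquad
\Su'(e\theta_i)=\bigcup_{\beta\in\Su(e)}\Su'(\beta\theta_i).
\]
Here $\Su'(\beta\theta_i)$ is $\Su'(t_i)$ for $\beta\in X$, and
$\{\beta\theta_i\}$ for every other cut variable $\beta$.
\end{lemma}
\begin{proof}
The last sentence follows from Lemma~\ref{lem:address}, since $\theta_i$ fixes
$\EV(E_1,\dots,E_l)$. It suffices to prove the equations for a variable $z$. If
$z$ is not an eigenvariable, all the sets are empty. For eigenvariables we use
induction along $\prec$. A cut variable $z$ remains one if $z\notin G$, and
ceases to be an eigenvariable otherwise. This is the first equation, and the
second is trivial. If $z$ is an eigenvariable of an end tree, then so are $z$
and $z\theta_i$ in $\calQ'$, with addresses $\ad(z)$ and $\ad(z)\theta_i$. The
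induction hypothesis for the variables of $\ad(z)$ gives both equations.
\end{proof}

Consider a quantified cut whose formula is prenex with at most one alternation.
Exactly one of its trees has a shallow formula
\[
\exists x_1\cdots\exists x_m\forall y_1\cdots\forall y_k\,B
\qquad(m\ge0,\ k\ge1,\ B\text{ quantifier-free}).
\]
We call it the \emph{left} tree, and the other one the \emph{right} tree. Their
eigenvariables are \emph{left} and \emph{right variables}. By weak regularity
no variable is both.

\begin{definition}[Layered Proof]
An expansion proof is \emph{layered} if all its cut formulas are prenex with at
most one alternation, and
\begin{enumerate}
\item[(L1)] $\Su(T)$ consists of left variables, for every left tree $T$;
\item[(L2)] $\Su(T)\subseteq\Su(\Sh(T))\cup\EV(T)$, for every right tree $T$.
\end{enumerate}
A quantifier step on a layered proof is \emph{inner} if the negative trees of
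the reduced class are left trees, and \emph{outer} otherwise.
\end{definition}

In an outer step $X$ consists of right variables. In an inner step it consists
of left variables, and the positive trees of the class are purely existential
right trees. These have no eigenvariables, so (L2) gives
\begin{equation}\label{eq:inner}
\Su(t_i)\subseteq\Su(\exists x\,A)\qquad\text{in an inner step.}
\end{equation}

\begin{lemma}[Preservation]\label{lem:pres}
If $\calQ$ is layered and $\calQ\mapsto\calQ'$, then $\calQ'$ is layered.
\end{lemma}
\begin{proof}
As the cut formulas are prenex, propositional and atomic steps affect only
quantifier-free cuts. They change no left tree, right tree or address. So
consider a quantifier step. It clearly preserves the form of the cut formulas.

In $\calQ$, conditions (L1) and (L2) pass from a tree $T_0$ to an immediate
subtree $T$. For (L1) this is clear. For (L2), we have
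$\Su(\Sh(T_0))\subseteq\Su(\Sh(T))$. If $T_0$ begins with $\forall$, its
outermost eigenvariable occurs in $\Sh(T)$. If it begins with $\exists$, it has
no eigenvariables.

Every left tree of $\calQ'$ is $T$ or $T\theta_i$, where $T$ is a left tree of
$\calP$ or an immediate subtree of a left tree of $\calK$. The same holds for
right trees, and in all cases $\EV(T)\cap X=\emptyset$. A left variable outside
$G$ stays left, and $\beta\theta_i$ is left for every left $\beta\notin X$. For
the trees $T$, both conditions now follow from the first equation of
Lemma~\ref{lem:support}.

For a right tree $T\theta_i$, the second equation gives
\[
\Su'(T\theta_i)\subseteq
\Su'(\Sh(T)\theta_i)\cup\{\beta\theta_i\mid\beta\in\EV(T)\},
\]
which is (L2). For a left tree $T\theta_i$, it shows that $\Su'(T\theta_i)$
consists of left variables $\beta\theta_i$ and, if $\Su(T)$ meets $X$, of the
members of $\Su'(t_i)$. In the latter case the step is inner, so
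$\Su'(t_i)\subseteq\Su(\exists x\,A)\setminus G$ by~\eqref{eq:inner}. These are
left variables by (L1), because $\forall x\,\dual A$ is the shallow formula of
a left tree.
\end{proof}

\subsection{Strong Normalization}

\begin{definition}[Weight]
The \emph{weight} of an expression is
\[
\wt(e)=\sum_{\beta\in\Su(e)}\bigl(1+\wt(\ad(\beta))\bigr).
\]
\end{definition}

This is again a recursion along $\prec$. For a cut variable,
$\wt(\beta)=1+\wt(\ad(\beta))$. Thus $\wt(e)=\sum_{\beta\in\Su(e)}\wt(\beta)$,
and $\wt(\ad(\beta))<\wt(e)$ for all $\beta\in\Su(e)$.

\begin{lemma}\label{lem:weight}
Consider a quantifier step on a layered proof.
\begin{enumerate}
\item[(a)] $\wt'(e)\le\wt(e)$, with strict inequality if $e$ depends on $X$.
\item[(b)] If the step is inner, then $\wt'(e\theta_i)\le\wt(e)$, with strict
inequality if $e$ depends on $X$.
\item[(c)] If the step is outer, then no left tree depends on $X$.
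\end{enumerate}
\end{lemma}
\begin{proof}
Each part is proved by induction on $\wt(e)$.

(a) By Lemma~\ref{lem:support}, $\wt'(e)$ is the sum of the $\wt'(\beta)$ for
$\beta\in\Su(e)\setminus G$. For such $\beta$, Lemma~\ref{lem:address}(b) and
the induction hypothesis give
\[
\wt'(\beta)\le1+\wt'(\ad(\beta))\le1+\wt(\ad(\beta))=\wt(\beta),
\]
and the second inequality is strict if $\ad(\beta)$ depends on $X$. If $e$
depends on $X$, then by~\eqref{eq:dep} some summand of $\wt(e)$ is dropped or
decreased.

(b) By Lemma~\ref{lem:support},
$\wt'(e\theta_i)\le\sum_{\beta\in\Su(e)}\wt'(\beta\theta_i)$. For $\beta\in X$,
part (a) and~\eqref{eq:inner} give
\[
\wt'(\beta\theta_i)=\wt'(t_i)\le\wt(t_i)\le\wt(\exists x\,A)
=\wt(\ad(\beta))<\wt(\beta).
\]
The trees $E_1,\dots,E_l$ have no eigenvariables, so
Lemma~\ref{lem:address}(c) applies to every $\beta\in\Su(e)\setminus X$. With
the induction hypothesis it gives
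\[
\wt'(\beta\theta_i)\le1+\wt'(\ad(\beta)\theta_i)\le1+\wt(\ad(\beta))
=\wt(\beta),
\]
and the second inequality is strict if $\ad(\beta)$ depends on $X$. Strictness
for $e$ follows again from~\eqref{eq:dep}.

(c) By (L1) it suffices to show that $e$ does not depend on $X$ whenever
$\Su(e)$ consists of left variables. Such a support is disjoint from $X$. For
$\beta\in\Su(e)$, all variables of $\ad(\beta)$ occur in a left tree, so
$\Su(\ad(\beta))$ consists of left variables. By the induction hypothesis
$\ad(\beta)$ does not depend on $X$. By~\eqref{eq:dep}, neither does $e$.
\end{proof}

\begin{theorem}[Strong Normalization for One Alternation]\label{thm:layered}
Every $\mapsto$-sequence from a layered expansion proof is finite. In
particular, this holds for every composition of two cut-free expansion proofs
along a prenex formula with at most one quantifier alternation.
\end{theorem}
\begin{proof}
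By Lemma~\ref{lem:pres} all proofs in the sequence are layered. A
\emph{position} of such a proof is a nonempty initial segment of a branch of a
left tree. Equal lists count as one position, even if they come from different
trees. The \emph{size} of a position $\pi$ is $\wt(\pi)$ plus the length of
$\pi$. We measure a proof by the multiset of the sizes of its positions.
Propositional and atomic steps leave this multiset unchanged.

Consider a quantifier step. The first formula of a position $\pi$ determines
whether it comes from $\calP$ or from $\calK$. We assign successors to $\pi$ as
follows.
\begin{itemize}
\item Suppose that $\pi$ comes from $\calP$ and does not depend on $X$. Then
$\pi\theta_i=\pi$ for all $i$, and the only successor is $\pi$. Its size does
not increase, by Lemma~\ref{lem:weight}(a).
\item Suppose that $\pi$ comes from $\calP$ and depends on $X$. Then the step
is inner, by Lemma~\ref{lem:weight}(c). The successors are
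$\pi,\pi\theta_1,\dots,\pi\theta_l$. Their sizes in $\calQ'$ are smaller than
that of $\pi$ in $\calQ$, by Lemma~\ref{lem:weight}(a) and~(b).
\item Suppose that $\pi$ comes from $\calK$, and let $\pi^-$ be $\pi$ without
its first formula. If $\pi^-$ is empty, there are no successors. Otherwise the
successors are $\pi^-$ in an outer step, and
$\pi^-\theta_1,\dots,\pi^-\theta_l$ in an inner step. They are shorter than
$\pi$, and by Lemma~\ref{lem:weight}(a) and~(b) their weights are not larger.
\end{itemize}
Every position of $\calQ'$ is a successor of a position of $\calQ$. So each
element of the multiset is replaced either by at most one element that is not
larger, or by finitely many smaller ones. The position of length one that comes
from $\calK$ is removed altogether. Hence the multiset decreases, and the
sequence is finite.

Finally, let $\{E,F\},\calE,\calF$ be a composition as in the statement. No
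eigenvariable of $F,\calF$ occurs in $E$ or in an address of $E,\calE$.
Therefore $\Su(E)\subseteq\EV(E)$, and symmetrically $\Su(F)\subseteq\EV(F)$.
This gives (L1) and (L2).
\end{proof}

By Theorem~\ref{thm:single}, the statement about compositions extends neither
to two alternations nor to two cuts. For the latter, note that the immediate
reduct of $\calU$ is, up to redundant end trees, the result of cutting the
cut-free proof $E_c,E_d,\widehat E$ against the cut-free proofs
$H\theta_c,\widehat F\theta_c$ and $H\theta_d,\widehat F\theta_d$.

\section{Conclusion}

Cut-reduction on expansion proofs is not strongly normalizing, but its weak
normalization theorem can be strengthened in two directions. Among policies,
safe reduction is the largest that always terminates. For compositions of two
cut-free proofs along a prenex formula, one alternation is the most for which
every strategy terminates.

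Remark~\ref{rem:bridges} shows that the loop does not come from bridges or from
the unsubstituted copy of the context. It uses the fact that copies of a cut
with an unchanged formula stay in one class and pool their witnesses. Proof
forests with pruning~\cite{Heijltjes} and the system with merges~\cite{HW} have
similar features, but their reduction steps differ, and we make no claim about
them. It also remains open whether another quantifier step on the same proofs
is strongly normalizing under a free choice of the class to be reduced.

\end{document}
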